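# A Zielonka-type Construction with an Almost Linear Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zielonka's theorem turns a deterministic finite-state automaton (DFA) with $n$ states, in which independent actions commute, into a deterministic asynchronous automaton (AA) over $k$ processes. The best published general construction uses $4^{k^4}n^{k^2}$ local states per process, and smaller ones require restrictions on the architecture or on the specification. We give a construction that needs no restriction and uses
$$2^{O(k^3\log^6k)}\cdot n^{O(k\log^2k\,\log^*k)}$$
local states, for any alphabet. The exponent of $n$ is optimal up to a polylogarithmic factor. Each process writes its view in a depth-first order and remembers the state of the DFA at an almost linear number of points. We show how to choose these points with finite memory so that any two views can be merged.

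## 1 Introduction

An asynchronous automaton (AA) consists of finite-state processes that run independently and pool their information when they take part in a common action. By Zielonka's theorem [Zie87], every regular specification that is closed under commutation of independent actions has a deterministic implementation of this kind. The basic quantitative question is how many local states a process needs, when there are $k$ processes and the specification is a DFA with $n$ states.

A series of constructions [CMZ93, MS97, GM06] led to the bound $4^{k^4}n^{k^2}$ of Genest, Gimbert, Muscholl and Walukiewicz [GGMW10], which remains the reference for the general case (see [LMP26]). These authors also proved that an exponential dependence on $k$ is necessary for locally rejecting automata. This does not settle the exponent of $n$. The exponent $k^2$ has a natural origin: a process divides its view according to what each process knows about each other process, and keeps information about the DFA for every part.

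Smaller automata are known in special cases. For acyclic and tree-like architectures, $O(n^2)$ local states suffice [KM13, LMP26]. Bérard, Monmege, Srivathsan and Sur restrict the specification instead. They treat fair specifications [BMSS25] and connectedly communicating ones [BMSS26]. For the latter they obtain $O((nd|\Sigma|^{3d-3})^{s+1})$ local states, where $d$ is a fairness parameter and $s<k$ is the separation depth. That construction is our starting point. It writes each view in a normal form, forgets stretches in the middle, and remembers one state of the DFA per stretch. The hypothesis on communication guarantees that enough can be forgotten.

We show that an almost linear number of DFA states can represent a view without any hypothesis. This lowers the exponent of $n$ from $k^2$ to $O(k\log^2k\log^*k)$, and the remaining factor from $4^{k^4}$ to $2^{O(k^3\log^6k)}$. A short counting argument, included for comparison, shows that the exponent must be at least linear.

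Our normal form is a depth-first linear extension, a classical object in order theory [Kie86]. Two views written in this form differ in at most $k$ places. To merge them, we need a point that both processes have kept between any two of these places. Deterministic coin tossing [CV86], used as in locally consistent parsing [MSU97], provides such points, but their number grows with the length of the execution. The main work is to remove this dependence. We use rounds defined by quorums, as in fault-tolerant computing (e.g. [Bra87]), and introduce *anchors*, which identify the parts of the past that still matter and which a process can predict almost exactly. Time-stamps are recycled as in [Zie87, MS97], and transitions follow the synchronise, expand and cut pattern of [BMSS25].

Section 2 gives the preliminaries. Section 3 introduces the normal form and the anchors, and Section 4 chooses the points to be kept. The construction is in Section 5. The longer proofs are given in the appendices.

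## 2 Preliminaries

Let $P=\{1,\dots,k\}$ be the set of processes, with $k\ge2$. A *distributed alphabet* $(\Sigma,\mathrm{loc})$ assigns a non-empty set $\mathrm{loc}(a)\subseteq P$ to each letter. Two letters are *independent* if these sets are disjoint.

**Traces.** The *trace* of a word has one event per position. Its order $\le$ is generated by the left-to-right order on events that share a process. We extend $\mathrm{loc}$ to events and sets of events. We add to every trace a least event $\bot$ with $\mathrm{loc}(\bot)=P$, which automata ignore.

An *edge* is a pair $(e,p)$ with $p\in\mathrm{loc}(e)$. It *enters* the next event of $p$ after $e$. If there is none, the edge is a *hole*. A trace has exactly $k$ holes, and $e\le f$ holds if and only if a path of edges leads from $e$ to $f$.

**Views.** An *ideal* of $t$ is a non-empty downward closed set $I$ of events. It is itself a trace, and we call $t$ an *extension* of $I$. An edge that leads out of $I$ is a hole of $I$. Any two ideals satisfy
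$$\mathrm{loc}(I\setminus J)\cap\mathrm{loc}(J\setminus I)=\emptyset. \tag{1}$$
We write $e{\downarrow}=\{f: f\le e\}$, and call $e{\downarrow}\setminus\{e\}$ the *strict past* of $e$. The last event of $p$ in $t$ is $\max_p(t)$. We set $\mathrm{view}_p(t)=\max_p(t){\downarrow}$ and $\mathrm{view}_X(t)=\bigcup_{p\in X}\mathrm{view}_p(t)$.

**Specifications and asynchronous automata.** A DFA has the *diamond property* if $\delta(q,ab)=\delta(q,ba)$ for all states $q$ and independent letters $a,b$. After adding a sink, we may assume that it is complete. We write $\delta(t)$ for the state reached on the trace $t$.

An AA has a finite set $Q_p$ of local states for each process, an initial global state, and a set of accepting global states. Each letter $a$ acts by a function from $\prod_{p\in\mathrm{loc}(a)}Q_p$ to itself and leaves the other processes unchanged.

**Theorem 1** ([Zie87, GGMW10]). *Every $n$-state DFA with the diamond property has an equivalent AA with $O(4^{k^4}n^{k^2})$ local states per process.*

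We use the following three tools.

**Lemma 2** ([CMZ93]). *For every DFA with the diamond property there is a function $\mathrm{diam}$ such that*
$$\delta(I\cup J)=\mathrm{diam}(\delta(I\cap J),\delta(I),\delta(J),Y)$$
*whenever $I,J$ are ideals of a trace, $\mathrm{loc}(I\setminus J)\subseteq Y$ and $\mathrm{loc}(J\setminus I)\subseteq P\setminus Y$.*

**Lemma 3** (gossip automaton [MS97]). *There is an AA with $2^{O(k^2\log k)}$ local states such that, after any trace $t$, the local states of the processes in $X\cup\{p\}$ determine $\mathrm{loc}(\mathrm{view}_p(t)\setminus\mathrm{view}_X(t))$.*

**Lemma 4** (coin tossing [CV86]). *For every $N$ there are an integer $c\ge3$ with $c=O(\log^*N)$ and a rule that selects a sublist of any list whose items carry names from a set of size $N$, such that:*

1. *whether an item is selected depends only on the names within distance $c$ of it;*
2. *two adjacent items are never both selected;*
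3. *if adjacent items always have different names, then among any three consecutive items at least one is selected.*

The rule is the usual algorithm for a maximal independent set of a path. To obtain property 2 for arbitrary names, we finish by unselecting every item that has a selected neighbour.

## 3 Tours, regions and anchors

In Sections 3 and 4 only the locations of letters matter, so we take the letters to be the non-empty subsets of $P$.

**Tours.** We give every event and every edge a *key* in $P^*$. The key of $\bot$ is empty. The key of $(e,p)$ is the key of $e$ followed by $p$. The key of an event $e\ne\bot$ is the lexicographically largest key of an edge entering $e$. That edge is the *tree edge* of $e$. By induction, distinct edges have distinct keys, and the tree edges form a spanning tree rooted at $\bot$. The words parent, ancestor and descendant refer to this tree, and every event is its own ancestor.

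The word $\mathrm{tour}(t)$ is obtained by traversing the tree from $\bot$. At an event $e$ we write $e$, followed by one pair of brackets for each edge $(e,p)$, in increasing order of $p$. Between the brackets we write the tour of the subtree if the edge is a tree edge, the symbol $\square_p$ if it is a hole, and nothing otherwise.

An edge *encloses* itself, its brackets and everything between them. A *position* is a gap between two symbols of the tour. The position of an edge is the gap just before its opening bracket.

**Lemma 5.** *The events occur in $\mathrm{tour}(t)$ in an order that extends $\le$, and the edges of each process open in causal order.*

*If $I$ is an ideal of $t$, then $\mathrm{tour}(t)$ arises from $\mathrm{tour}(I)$ by substituting a word for each $\square_p$ with $p\in\mathrm{loc}(t\setminus I)$. The hole symbols in these words belong to processes of $\mathrm{loc}(t\setminus I)$. For two ideals, $\mathrm{tour}(I\cup J)$ arises from $\mathrm{tour}(I\cap J)$ by performing the substitutions for both $I$ and $J$.*

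*Proof.* Events occur in the order of their keys, as do opening brackets, and keys increase along every path. Adding a maximal event $e$ with processes $p_1<\dots<p_j$ replaces the rightmost of $\square_{p_1},\dots,\square_{p_j}$ by $e[\square_{p_1}]\cdots[\square_{p_j}]$ and erases the others. By (1), the events of $I\setminus J$ and those of $J\setminus I$ act on different symbols. ∎

**Example 6.** Let $k=4$, and let $a_{ij}$ have location $\{i,j\}$. The trace $a_{12}a_{34}$ has the tour
$$\bot\;[\,]\;\big[a_{12}[\square_1][\square_2]\big]\;[\,]\;\big[a_{34}[\square_3][\square_4]\big].$$
Appending $a_{23}$ erases $\square_2$ and replaces $\square_3$ by $a_{23}[\square_2][\square_3]$. A concurrent $a_{14}$ acts in the same way on $\square_1$ and $\square_4$.

**Regions and rounds.** We define a nested family of *regions*. A region $Z$ is a set of events that is connected in the tree and *convex*: if $e\le f\le g$ and $e,g\in Z$, then $f\in Z$. It comes with a *universe* $S\supseteq\mathrm{loc}(Z)$, whose size we always denote by $m$. The first region is the whole trace, with universe $P$.

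Each event $e$ of a region $Z$ receives a *colour* $(r(e),H(e))$, consisting of a *round* and a subset of $S$. The root of $Z$ has colour $(0,\emptyset)$ and is called a *tick*. For any other $e\in Z$, let $r$ be the largest round of an event of $Z$ strictly below $e$, and let
$$H=\mathrm{loc}(e)\cup\bigcup\{H(f): f\in Z,\ f<e,\ r(f)=r\}.$$
If $|H|\le 2m/3$, then $e$ has colour $(r,H)$. Otherwise $e$ is a tick with *quorum* $H$, and its colour is $(r+1,\emptyset)$.

We order colours first by round and then by inclusion. They are non-decreasing along $\le$. Ticks of the same round are incomparable, so there are at most $m$ of them. An event of round $r$ has a tick of each round $0,\dots,r$ at or below it.

The *blocks* of $Z$ are its maximal monochromatic subsets that are connected in the tree. Each tick forms a block by itself. Every other block, of colour $(r,H)$ say, is declared a region with universe $H$ and is treated recursively. Let $L_0(Z)$ list, in tour order, the brackets of all edges $(e,p)$ such that $e$ is the root of a block of $Z$. We say that an edge $(e,p)$ is *in* $Z$ if $e\in Z$.

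**Lemma 7.**

1. *Blocks are convex, and each event lies in at most $1+\log_{3/2}k$ regions.*
2. *The events of one round contribute at most $2m^3$ brackets to $L_0(Z)$.*
3. *Any two holes are in a common region $Z$ such that a bracket of $L_0(Z)$ lies between their hole symbols.*

Keys, colours and membership in regions depend only on the past of an event. Thus, if a region $Z$ meets an ideal $I$, then $Z\cap I$ is a region of $I$. We use the same name for both.

**Cores.** Let $R$ be the last round of $Z$ in $t$. For $0\le r\le R$, the *core* $D_r(t)$ consists of the events of $Z$ that are at or below every tick of round $r$. For $r<0$ we put $D_r(t)=D_0(t)$. Cores grow with $r$. Set $\Delta=12k^5$.

**Lemma 8.** *Let $I$ be an ideal of $t$ that meets $Z$. Let $\rho$ be its last round in $Z$, let $\ell$ be its number of holes in $Z$, and let $V$ be the set of rounds of the events carrying these holes.*

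1. *If an event of $Z\setminus I$ has round $r\le\rho$, then $r\in V$ or $r-1\in V$. If it is a tick, then $r-1\in V$.*
2. *If $\rho\ge1$ and $\ell\le m/3$, then $R\le\rho+1$.*
3. *If $r<\rho$ and $r+2\le R$, then $D_r(t)\subseteq D_r(I)\subseteq D_{r+2}(t)$.*
4. *If $R-2m-2\le r\le R$, then at most $\Delta$ brackets of $L_0(Z)$ belong to events outside $D_r(t)$.*

**Anchors.** Let $D$ be a non-empty downward closed subset of $Z$. Its *frontier* consists of the edges $(\max_p(D),p)$ for $p\in\mathrm{loc}(D)$. By convexity, a frontier edge encloses no event of $D$, and hence no other frontier edge. Let $g_j(D)$ be the $j$-th frontier edge from the right, if there is one. For $D\subseteq D'$ we have two facts.

- **(F1)** Every frontier edge of $D'$ is enclosed by a frontier edge of $D$. To find the latter, follow the tree path from the root of $Z$ until it leaves $D$.
- **(F2)** If $g_j(D)$ exists, then $g_j(D')$ exists and opens no earlier. Indeed, the frontier edge of each process can only move to the right.

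**Definition 9.** Let $r_j=R-2(m-j)$ for $0\le j\le m$. For $1\le j\le m$, *anchor $j$* of $Z$ is the edge $g_j(D_{r_{j-1}}(t))$, provided that this edge exists and encloses $g_j(D_{r_j}(t))$. Otherwise anchor $j$ is absent.

Different anchors are read off at different rounds, so incomplete knowledge of one round affects at most two of them. Together they still cover the holes of every ideal that reaches the last round.

**Lemma 10.** *An anchor encloses at most $\Delta+2$ brackets of $L_0(Z)$. If an ideal $I$ contains an event of round $R$ of $Z$, then each hole of $I$ in $Z$ is enclosed by an anchor.*

*Proof.* The first claim follows from Lemma 8(4). For the second, $I$ contains a tick of round $R$, so $I\cap Z$ contains all cores. A hole $x$ of $I$ in $Z$ is a frontier edge of $I\cap Z$. By (F1), for each $j$ it is enclosed by $g_{\nu_j}(D_{r_j}(t))$ for some $\nu_j$. Exactly $\nu_j-1$ frontier edges of this core open after $x$, so (F2) gives
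$$1\le\nu_0\le\nu_1\le\dots\le\nu_m\le m.$$
Take the least $j\ge1$ with $\nu_j\le j$. Then $j\le\nu_{j-1}\le\nu_j\le j$. Both $g_j(D_{r_{j-1}}(t))$ and $g_j(D_{r_j}(t))$ therefore enclose $x$, and by (F2) the first encloses the second. ∎

The next lemma says that a trace with $\ell$ holes in $Z$ can predict the anchors of all its extensions, up to two scenarios, except near $O(\ell)$ places.

**Lemma 11.** *Let $I$ be a trace with $\ell\ge1$ holes in a region $Z$. Its extensions can be divided into at most two families. Each family has a set $\Pi$ of at most $3\ell$ positions of $\mathrm{tour}(I)$ such that every index $j$ is of one of two kinds.*

- *Fixed: anchor $j$ is absent throughout the family, or it is the same edge of $I$ throughout the family.*
- *Confined: in each extension of the family where anchor $j$ is an edge of $I$, at most $\Delta+2$ brackets of $L_0(Z)$ lie in $\mathrm{tour}(I)$ between its position and some position of $\Pi$.*

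## 4 Marks

**Stamps.** In a *stamped* trace each event carries a stamp from $\{1,\dots,\kappa\}$, and $\bot$ has stamp 1. Here $\kappa=Ck^3$, for an absolute constant $C$ chosen below. The *name* of a bracket of $(e,p)$ consists of the stamp of $e$, the process $p$, and whether the bracket opens or closes. We fix the rule and the radius $c$ of Lemma 4 for $2k\kappa$ names.

**Thinning.** Let $h=\lceil\log_2(\Delta+2)\rceil$. For each region $Z$ of a stamped trace we define lists $L_0\supseteq L_1\supseteq\dots\supseteq L_{2h+1}$, starting with $L_0=L_0(Z)$.

- For $i\ne h$, the list $L_{i+1}$ is selected from $L_i$ by Lemma 4.
- To obtain $L_{h+1}$, each anchor $j$ selects the two nearest items of $L_h$ on each side of its position, as far as they exist. It gives them the new names $(j,-2),(j,-1),(j,1),(j,2)$. An item selected several times takes its least new name. The new names are used only for the thinning steps after level $h$.

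The list $L_{h+1}$ has at most $4m\le2^h$ items, and their new names are distinct. Hence $L_{2h+1}$ has at most one item. Lemma 4(2) also gives:
$$\text{any }\Delta+2\text{ consecutive items of }L_0\text{ include at most one item of }L_h. \tag{2}$$

These lists can change when the trace grows. A process therefore keeps every bracket that could end up close to one of its holes at some level.

**Definition 12.** A bracket $z$ of a stamped trace $I$ is a *mark* of $I$ if there are a stamped extension $t$ of $I$, a region $Z$, a hole of $I$ in $Z$ and a level $i$ with the following property. The bracket $z$ belongs to the list $L_i$ of $Z$ in $t$, and at most one item of that list lies strictly between $z$ and the symbol of the hole in $\mathrm{tour}(I)$.

We write $M(I)$ for the set of marks. A trace is *well stamped* if no event has the same stamp as a mark of its strict past.

**Proposition 13.**

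- **(A)** *If $I$ is an ideal of $I'$, then every mark of $I'$ that is a bracket of $I$ is a mark of $I$.*
- **(B)** *Every stamped trace has at most $\mu$ marks, where $\mu=O(c\,k\log^2k)$.*
- **(C)** *Let $I,J$ be ideals of a well-stamped trace. Take two consecutive holes in $\mathrm{tour}(I\cap J)$, one of which is a hole of $I$ and the other a hole of $J$. Then some bracket between their symbols belongs to $M(I)\cap M(J)$.*
- **(D)** *There is a DFA $\mathcal C$ over stamped letters, with the diamond property and $2^{O(c\,k^2\log^3k)}$ states, whose state after a trace determines the set of names of its marks.*

The implied constants do not depend on $C$, and $c=O(\log^*(Ck))$. We can therefore fix $C$ so that $\kappa>k\mu$ for all $k$. Then $\mu=O(k\log^2k\log^*k)$.

## 5 Construction for arbitrary specifications

**Theorem 14.** *Let $\mathcal A$ be an $n$-state DFA with the diamond property, over a distributed alphabet with $k$ processes. There is an equivalent deterministic AA $\mathcal B$ in which every process has at most*
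$$2^{O(k^3\log^6k)}\cdot n^{O(k\log^2k\,\log^*k)}$$
*local states. After any trace $t$, the local states of any non-empty set $X$ of processes determine the state of $\mathcal A$ reached on $\mathrm{view}_X(t)$.*

In particular, a process can detect that its view has no accepted extension, as is required of locally rejecting automata. The exponent of $n$ is within a polylogarithmic factor of the best possible.

**Proposition 15.** *For each fixed $k\ge4$ there are DFAs with the diamond property and at most $n$ states for which every equivalent AA has a process with at least $n^{(k-3)/4-o(1)}$ local states, as $n\to\infty$.*

**Overview.** A process remembers the state of the DFA at each mark of its view. By (C), the common marks of two views cut their union into slices, each known entirely to one of the two sides. The processes pass through these slices from left to right and correct the stored states with $\mathrm{diam}$. They then discard the points that are no longer marks. To find out which these are, they simulate $\mathcal C$ together with $\mathcal A$. From now on, $\delta$ and $\mathrm{diam}$ refer to the product $\mathcal A\times\mathcal C$, in which $\mathcal A$ ignores stamps and $\mathcal C$ reads only locations and stamps.

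**Choice of stamps.** An event with strict past $G$ receives the least stamp that is not carried by a mark of any $\mathrm{view}_q(G)$, $q\in P$. Such a stamp exists because $\kappa>k\mu$. These views cover $G$, so by (A) every trace becomes well stamped.

**Lemma 16.** *If $I$ and $J$ are views of non-empty sets of processes in the same trace $t$, then distinct brackets of $M(I)\cup M(J)$ have distinct names.*

*Proof.* Distinct brackets with the same name lie on the same process, hence on events $e<f$ with the same stamp. Say that the bracket on $e$ is a mark of $I$, and let $G$ be the strict past of $f$. Follow a path from $e$ to some event $\max_p(t)$ in $I$, and let $g$ be its last event in $G$. Either the path ends at $g$ or its next edge leaves $G$. In both cases $g=\max_q(G)$ for some $q$. Thus $\mathrm{view}_q(G)$ is an ideal of $I$ that contains $e$. By (A), the bracket is a mark of this view, which contradicts the choice of the stamp of $f$. ∎

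**States of $\mathcal B$.** We append an end symbol to every tour. The *checkpoints* of $I$ are its marks, its hole symbols, $\bot$ and the end symbol. For a symbol $z$ of the tour, let $I|z$ be the set of events up to and including $z$. By Lemma 5, this is an ideal.

**Definition 17.** The *summary* of $I$ consists of:

- the list of its checkpoints in tour order, where marks are given by their names and each checkpoint $z$ carries $\delta(I|z)$ and $\mathrm{loc}(I\setminus I|z)$;
- for each process $q$, the set $N_q$ of stamps of the marks of $\mathrm{view}_q(I)$.

We maintain the invariant that, after a trace $t$, process $p$ holds the summary of $\mathrm{view}_p(t)$ and its state in the gossip automaton. Initially it holds the summary of $\{\bot\}$.

**Cut operation.** Suppose that we have a list as in Definition 17 which may contain additional brackets, and whose brackets have distinct names. The state at the end symbol includes the state of $\mathcal C$ after $I$. By (D), it tells us which brackets are marks. The *cut* operation removes the others.

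**Synchronising two views.** Let $I$ and $J$ be as in Lemma 16, and put $U=I\cup J$. We compute the summary of $U$ from the two summaries and the set $X=\mathrm{loc}(J\setminus I)$.

Lemma 16 lets us identify the common marks by their names. Together with $\bot$ and the end symbol, they cut the tours of $I\cap J$, $I$, $J$ and $U$ into corresponding *slices*. A hole of $I\cap J$ is a hole of $I$ if its process is in $X$, and a hole of $J$ otherwise. By (C), no slice of $I\cap J$ contains holes of both kinds. Lemma 5 then gives the following alternative.

- If a slice of $\mathrm{tour}(I)$ contains some $\square_p$ with $p\in X$, then the slice of $U$ equals the slice of $J$.
- Otherwise the slice of $U$ equals the slice of $I$.

In each slice we copy the checkpoints from the side thus determined. By (A), the resulting list contains all checkpoints of $U$.

We compute their data from left to right. Consider a slice from $y$ to $y'$ that is copied from $J$, and a checkpoint $z$ in it, possibly $y'$. The other case is symmetric. We have
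$$U|z=J|z\cup U|y\qquad\text{and}\qquad J|z\cap U|y=J|y.$$
The stored set $Y=\mathrm{loc}(J\setminus J|y)$ contains $\mathrm{loc}(J|z\setminus J|y)$. By (1) applied to $J$ and $U|y$, it is disjoint from $\mathrm{loc}(U|y\setminus J|y)$. Hence
$$\delta(U|z)=\mathrm{diam}\big(\delta(J|y),\delta(J|z),\delta(U|y),Y\big).$$
Moreover,
$$\mathrm{loc}(U\setminus U|z)=\mathrm{loc}(J\setminus J|z)\cup\mathrm{loc}(I\setminus I|y').$$
We take $N_q$ from $J$ if $q\in X$, and from $I$ otherwise. A cut now yields the summary of $U$.

**Transitions of $\mathcal B$.** On a letter $a$, the participants synchronise their views one at a time, using Lemma 3 to obtain the sets $X$. This gives the summary of $I=\mathrm{view}_{\mathrm{loc}(a)}(t)$, the strict past of the new event. The sets $N_q$ determine the stamp of this event.

The participants then expand the list as in the proof of Lemma 5. The rightmost $\square_p$ with $p\in\mathrm{loc}(a)$ is replaced by the new brackets and hole symbols, which inherit its data. The other old hole symbols of $\mathrm{loc}(a)$ are erased. At each checkpoint after the new event, the stamped letter is applied to the stored state. At each checkpoint before it, $\mathrm{loc}(a)$ is added to the stored set.

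By (A), the list contains all marks of $Ia$. Its names are distinct by the choice of the stamp, so a cut can be applied. Finally, for $q\in\mathrm{loc}(a)$, the set $N_q$ becomes the set of stamps of the remaining marks. Each participant stores the result and updates its gossip state. This preserves the invariant. On tuples of states that never occur, transitions are defined arbitrarily.

**Determining the accepting states of $\mathcal B$.** Synchronising the views of a set $X$ of processes gives $\delta(\mathrm{view}_X(t))$ at the end symbol. For $X=P$ this is $\delta(t)$. A global state is accepting if the $\mathcal A$-component of this state is accepting.

**Number of states.** A summary has at most $\mu+k+2$ checkpoints. Each carries a name, a state of $\mathcal A$, a state of $\mathcal C$ and a subset of $P$. The sets $N_q$ take $O(k\mu\log k)$ bits, and the gossip state takes $O(k^2\log k)$ bits. The number of local states is therefore at most
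$$(n+1)^{\mu+k+2}\cdot2^{O(\mu\,k^2\log^3k\log^*k)}.$$
Since $(\log^*k)^2=O(\log k)$, this proves Theorem 14. ∎

## 6 Conclusion and perspectives

For a fixed number $k$ of processes, the cost of Zielonka's theorem is polynomial in the size of the specification. We have shown that the optimal degree is $k^{1+o(1)}$. It remains open whether it is $O(k)$. We also do not claim that the factor $2^{O(k^3\log^6k)}$ is optimal.

The automaton $\mathcal C$ depends only on $k$, so for fixed $k$ the construction takes time polynomial in the size of $\mathcal A$. However, we obtain $\mathcal C$ by counting residuals, and we give no efficient algorithm for its transitions that is uniform in $k$. Such an algorithm would be the next step towards an on-the-fly implementation.

## A Proofs of Section 3

### Proof of Lemma 7

(1) Let $b$ be the root of a block of $Z$, and let $b\le f\le g$ with $g$ in the block. In the tour, $f$ lies between $b$ and its descendant $g$, so $f$ is a descendant of $b$. Every event on the tree path from $b$ to $f$ lies causally between $b$ and $g$. It is therefore in $Z$ and has the colour of $b$. So $f$ is in the block, which proves convexity. The bound on nesting holds because universes are non-empty and each has at most two thirds of the size of the preceding one.

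(2) Along one process and within one round, the sets $H(e)$ form a chain of sets of size at most $2m/3$. They thus take at most $m$ values. A block root is the first event of its colour on some process. For a block root other than the root of $Z$, this is the process of its tree edge. Hence a round has at most $m^2$ block roots, each with at most $2m$ brackets.

(3) Let the holes be on events $e$ and $f$, and let $Z$ be the smallest region containing both. If $e=f$, this event is a tick of $Z$, and the closing bracket of the left hole is as required.

Otherwise $e$ and $f$ lie in different blocks. The two block roots cannot both be ancestors of both events, since the deeper root would then belong to both blocks. Say that the root $b$ of the block of $e$ is not an ancestor of $f$. Then an edge of $b$ encloses the hole on $e$ but not the hole on $f$. One of its brackets lies between the two hole symbols. ∎

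### Proof of Lemma 8

Let $T$ be a tick of round $r\ge1$. By induction on the definition of colours, each process in its quorum takes part in an event at or below $T$ that is either $T$ or a non-tick of round $r-1$. We call this event a *witness*. Any two quorums share more than $m/3$ processes.

(1) Let $e\in Z\setminus I$ have round $r\le\rho$, and let $T'\le e$ be a tick of round $r$. If $T'\in I$, a path from $T'$ to $e$ stays in $Z$ and in round $r$, and it leaves $I$. Thus $r\in V$.

Suppose that $T'\notin I$, as happens when $e$ is a tick. Then $r\ge1$, and $I$ contains another tick $T$ of round $r$. Take a process in both quorums, and let $g$ be the earlier of its two witnesses. Then $g\le T$ and $g\le T'$. The ticks are incomparable, so $g$ is neither of them and has round $r-1$. A path from $g\in I$ to $T'$ leaves $I$ at an event of round $r-1$. Thus $r-1\in V$.

(2) Take a tick of round $\rho$ in $I$, and suppose that $t$ has a tick of round $\rho+2$. Each process in both quorums has a witness in $Z\cap I$ and a witness of round at least $\rho+1$, which is outside $I$. By convexity, its hole in $I$ is in $Z$. This gives $\ell>m/3$, a contradiction.

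(3) The first inclusion is immediate, and so is the second for $r\le0$. Let $r\ge1$. Take a tick $T\in I$ of round $r+1$ and any tick $T'$ of round $r+2$. A process in both quorums has witnesses $f\le T$ and $f'\le T'$. They are comparable and $f$ has the smaller colour, so $f<f'$. Below $f$ there is a tick of round $r$, and it lies in $I$. Hence $D_r(I)\subseteq T'{\downarrow}$.

(4) We may assume that $r\ge0$. Apply (1) to $T{\downarrow}$ for each of the at most $m$ ticks $T$ of round $r$. Each of these ideals has at most $m$ holes in $Z$. So the events of $Z\setminus D_r(t)$ lie in at most $2m^2+R-r\le6m^2$ rounds. Lemma 7(2) gives at most $12m^5\le\Delta$ brackets. ∎

### Proof of Lemma 11

Let $\rho$ and $V$ be as in Lemma 8. There are three cases.

*Initial case: $\rho=0$.* The whole of $\mathrm{tour}(I)$ contains at most $2m^3$ brackets of $L_0(Z)$. With one family and any single position, all indices are confined.

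*Heavy case: $\rho\ge1$ and $\ell>m/3$.* We use one family. Let $E=D_{\rho-2m-2}(I)$, and let $\Pi$ consist of the positions of its at most $m<3\ell$ frontier edges. In every extension $t$, Lemma 8(3) gives
$$E\subseteq D_{\rho-2m}(t)\subseteq D_{r_0}(t).$$
By (F1), each anchor is enclosed by a frontier edge of $E$. By Lemma 8(4) applied in $I$, that edge encloses at most $\Delta+2$ brackets of $L_0(Z)$ in $\mathrm{tour}(I)$. So all indices are confined.

*Light case: $\rho\ge1$ and $\ell\le m/3$.* By Lemma 8(2), every extension has $R\in\{\rho,\rho+1\}$. We use one family for each value, which fixes $r_0,\dots,r_m$. Call a round $r$ *settled* if $r\le\rho$ and $r-1\notin V$. By Lemma 8(1), a settled round satisfies $D_r(t)=D_r(I)$ in all extensions. Thus $j$ is fixed if $r_{j-1}$ and $r_j$ are both settled. This leaves at most $2\ell+1\le3\ell$ indices.

For each remaining $j$, let $E_j=D_{r_{j-1}}(I)$, and put the position of $g_j(E_j)$ into $\Pi$ if this edge exists. Since $r_{j-1}\le R-2<\rho$, Lemma 8(3) gives
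$$D_{r_{j-1}}(t)\subseteq E_j\subseteq D_{r_j}(t).$$
Suppose that anchor $j$ is present in $t$. By (F2), $g_j(E_j)$ exists and opens no earlier than the anchor and no later than $g_j(D_{r_j}(t))$. The anchor encloses the latter edge, so it also encloses $g_j(E_j)$. By Lemma 10, $j$ is confined. ∎

## B Proofs of Section 4

### Proof of Proposition 13(A)

Let $z$ be a bracket of $I$ that is a mark of $I'$, as shown by an extension $t$, a region $Z$, a hole $x'$ and a level $i$. The root of $Z$ lies in $I$, because the event of $z$ does. Following the tree path from this root to $x'$, we find a hole $x$ of $I$ in $Z$ that encloses $x'$. Every bracket between $z$ and the symbol of $x$ in $\mathrm{tour}(I)$ lies between $z$ and the symbol of $x'$ in $\mathrm{tour}(I')$. So $t,Z,x,i$ show that $z\in M(I)$. ∎

### Proof of Proposition 13(B)

Fix a region $Z$ in which $I$ has $\ell\ge1$ holes, and one of the families of Lemma 11. Cut $\mathrm{tour}(I)$ at the symbols of these holes and at the positions of $\Pi$. This gives at most $4\ell+1$ *stretches*. Since $Z$ is connected in the tree, no extension inserts an event of $Z$ inside a stretch.

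Fix a stretch and an extension in the family. Let $C_0$ be the part of $L_0$ in the stretch. Given $C_i$, remove its first $c$ and last $c$ items, and call the possibly empty remainder $C_i'$. The removed items form the *fringe* at level $i$. Put $C_{i+1}=C_i'\cap L_{i+1}$. Each $C_i$ is a contiguous part of $L_i$.

We claim that the lists $C_i$, with their names, are the same for all extensions in the family. This is clear for $C_0$. For $i\ne h$, the induction step is Lemma 4(1).

For $i=h$, suppose that an anchor selects an item of $C_h'$. Since $c\ge3$, there are at least two items of $C_h$ on each side of the anchor's position. The anchor is therefore an edge of $I$ whose position is in the stretch. By (2), more than $\Delta+2$ items of $L_0$ separate this position from either end of the stretch. Its index cannot be confined, so it is fixed. Which items of $C'_h$ a fixed anchor selects, and under which names, depends only on its position and on $C_h$. This proves the claim.

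An item of $L_i$ in the stretch either belongs to a fringe at some level at most $i$, or belongs to $C_i'$. In the second case it has at least $c$ items of $L_i$ on each side within the stretch, so it does not satisfy Definition 12 for this extension, region and level. All marks arising from $Z$ and this family therefore lie in the fringes, which contain at most $(4\ell+1)(2h+2)\,2c$ brackets.

Finally, sum over the families and the regions. We have $h=O(\log k)$, and by Lemma 7(1) the numbers $\ell$ add up to $O(k\log k)$. ∎

### Proof of Proposition 13(C)

Let $t=I\cup J$. We first check that, for $i<h$, adjacent items of $L_i$ have different names, in every region $Z$ of $t$. Otherwise there are adjacent items $z,z'$ on events $e<e'$ with the same stamp. The tree edge of $e'$ is a hole of the strict past of $e'$. It is in $Z$ and encloses $z'$. So $z$ is a mark of that strict past, which is impossible in a well-stamped trace. The new names are distinct as well, so Lemma 4(3) applies at every thinning step other than $i=h$.

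Let $x$ be the given hole of $I$ and $y$ the given hole of $J$. Let $w$ be the word between their symbols in $\mathrm{tour}(I\cap J)$. It has no hole symbol, so it is also a factor of the tours of $I$, $J$ and $t$. By Lemma 7(3), both holes are in a region $Z$ whose list $L_0$ meets $w$. Let $i$ be the largest level such that the list $L_i$ of $Z$ in $t$ meets $w$.

Suppose that $i=h$. One of the two ideals, say $I$, reaches the last round of $Z$ in $t$. By Lemma 10, an anchor encloses $x$. Let $z$ be the item of $L_h$ in $w$ nearest to $x$. Every item of $L_h$ between $z$ and the position of the anchor is enclosed by the anchor. By Lemma 10 and (2), there is at most one such item. So the anchor selects $z$, contradicting the choice of $i$.

Thus $i\ne h$. The word $w$ then contains at most two items of $L_i$. For $i<2h+1$ this follows from Lemma 4(3) and the maximality of $i$, and $L_{2h+1}$ has at most one item. Since $w$ adjoins the symbol of $x$ in $\mathrm{tour}(I)$ and that of $y$ in $\mathrm{tour}(J)$, any item of $L_i$ in $w$ is a mark of both ideals. ∎

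### Proof of Proposition 13(D)

Call two stamped traces $I,I'$ equivalent if, for every stamped word $u$, the marks of $Iu$ and of $I'u$ have the same set of names. The classes are the states of a deterministic automaton with the diamond property. To bound their number, we give a description of $I$ with $O(c\,k^2\log^3k)$ bits that determines its class. It suffices that, for all words $u,v$, the description determines the names of those marks of $Iu$ that arise from the extension $t=Iuv$. We call the events of $t\setminus I$ *new*.

**Distinguished edges.** Consider each region $Z$ in which $I$ has $\ell\ge1$ holes, with $\rho$ and $V$ as in Lemma 8. We distinguish the edges $(\max_p(\mathrm{view}_q(I)),p)$ that are in $Z$, for all $p,q\in P$. They include the holes in $Z$. Following the three cases in the proof of Lemma 11, we also distinguish:

- in the initial case, the frontier of $D_0(I)$;
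- in the heavy case, the frontiers of $D_r(I)$ for $\rho-2m\le r\le\rho$;
- in the light case, those of these frontiers for which $r-1\in V$, and, for both values of $R$ and all $j$, the edges $g_j(D_{r_{j-1}}(I))$ and $g_j(D_{r_j}(I))$ where they are defined.

Each case adds $O(\ell m)$ edges. By Lemma 7(1), there are $O(k^2\log k)$ distinguished edges in total, counted once for each region and role.

**The description.** It has three parts.

1. The subword of $\mathrm{tour}(I)$ formed by the hole symbols and the brackets of distinguished edges. For each of its roles, an edge has a tag of $O(\log k)$ bits giving the region and the role. Rounds in tags are given relative to $\rho$.
2. For each region $Z$ as above, its universe, its case, its last round, and the colours of the events carrying its holes. Here a round is represented by its rank in the set of integers $W=V\cup(V+1)\cup[\rho-2m,\infty)$.
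3. For each such $Z$, cut the tour at the hole symbols in $Z$ and at the positions of the distinguished edges of $Z$. In each stretch, form $C_0,\dots,C_h$ as in the proof of (B). These lists do not depend on the extension. Record the first $2c$ and last $2c$ names of each, or the whole list if it has at most $4c$ items.

The first two parts take $O(k^2\log^2k)$ bits. The third has $O(k^2\log k)$ stretches, each with $O(c\log k)$ names of $O(\log k)$ bits. We now reconstruct what Definition 12 requires.

**New events.** The order of the holes determines the tree edges of the new events and their places in the tour. By convexity and monotonicity, the colour of a new event in a region is determined by its location and by the colours of the events of that region whose edges enter it. It joins the block of its parent if their colours agree, and starts a new block otherwise. We thus obtain the regions and colours of all new events.

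The use of ranks is harmless. Rounds are only compared and increased by one, and by Lemma 8(1) every new event has its round in $W$.

A region containing a hole of $Iu$ either consists of new events, in which case it is completely known, or contains a hole of $I$. Fix a region $Z$ of the second kind.

**Anchors.** We know $R-\rho$, and every $r_j$ is at least $\rho-2m$. If round $r_j$ has no new tick, its core is $D_{r_j}(I)$, and the edges needed for Definition 9 are distinguished.

Otherwise its core is the intersection of the sets $Z\cap T{\downarrow}$, over the new ticks $T$ of that round, and of $D_{r_j}(I)$ if $r_j\le\rho$. The frontier of the last set is distinguished, by Lemma 8(1). For a new tick $T$, the event $\max_p(T{\downarrow})$ is either new or the latest of the events $\max_p(\mathrm{view}_q(I))$ with $q\in\mathrm{loc}(T{\downarrow}\setminus I)$. If this event is in $Z$, it gives the frontier edge of $Z\cap T{\downarrow}$ on $p$. If not, convexity shows that there is no such edge.

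An intersection has a frontier edge on $p$ exactly when all its members do, and this edge is then the earliest of theirs. By Lemma 5, all these comparisons can be made in the tour. We therefore know every anchor, and each is distinguished or new.

**Lists.** By induction on $i\le h$, we know the list $L_i$ of $Z$ in $t$, except for the unrecorded middle parts of the lists $C_i$. Indeed, every item outside the lists $C_i'$ has a known neighbourhood of radius $c$, so Lemma 4(1) decides whether it is selected. The items selected from $C_i'$ form $C_{i+1}$, whose ends are recorded. For each known item, we also know its place relative to the cuts and to the new symbols.

The position of an anchor is a cut or lies among new symbols, so the anchor selects only known items. We thus know $L_{h+1}$ completely, and hence all later lists. At levels $i\le h$, an unknown item has $2c$ recorded brackets of $I$ on each side within its stretch. It neither passes the test of Definition 12 for $Iu$ nor affects the outcome for another bracket. The required names are therefore determined. ∎

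## C Proof of Proposition 15

Let $b=\lfloor k/2\rfloor-1$. We use processes $u_1,\dots,u_{b+1}$ and $v_1,\dots,v_{b+1}$. For each pair $i,j$ there are two letters with location $\{u_i,v_j\}$: an increment $a_{ij}$ and a test $\tau_{ij}$.

Fix a modulus $N\ge2$. Accept a trace if every test is comparable with all events, and the number of increments below each test is non-zero modulo $N$. A DFA can check the first condition by recording which processes know the last event of each process, and which know the last test. The language is trace-closed, so its minimal DFA has the diamond property. It has at most $\gamma_kN$ states, where $\gamma_k$ depends only on $k$. Suppose that an equivalent AA has at most $B$ local states per process.

Take a matrix $x\in\{1,\dots,N\}^{b\times b}$. Add a last row and a last column of positive entries so that each of the first $b$ rows and each of the first $b$ columns sums to $0$ modulo $N$. Consider the trace $\prod_i\prod_ja_{ij}^{x_{ij}}$. For $i,j\le b$, let $I_i$ be the ideal formed by its first $i$ rows, and $J_j$ the ideal formed by its first $j$ columns. Put
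$$S_{ij}(x)=\sum_{i'\le i,\ j'\le j}x_{i'j'}\bmod N.$$
The trace $I_i\cup J_j$ has $-S_{ij}(x)$ increments modulo $N$. In this trace, $u_i$ has view $I_i$ and $v_j$ has view $J_j$. Call their local states $\alpha_i(x)$ and $\beta_j(x)$.

For $F\subseteq\mathbb Z_N$, let $w_F$ be the word $a_{ij}^N$ with $\tau_{ij}$ inserted after the $d$-th increment whenever $d\bmod N\in F$. Then $(I_i\cup J_j)\,w_F$ is accepted exactly when $S_{ij}(x)\notin F$.

Group the matrices by the tuple of all $2b$ states $\alpha_i(x),\beta_j(x)$. Within one group, let $A_{ij}$ be the set of values taken by $S_{ij}$. For distinct subsets $F,F'$ of $A_{ij}$, the words $w_F$ and $w_{F'}$ lead from $(\alpha_i,\beta_j)$ to distinct pairs of states. Otherwise the AA would err on a matrix of the group with $S_{ij}(x)\in F\mathbin{\triangle}F'$. Hence $|A_{ij}|\le2\log_2B$.

The values $S_{ij}(x)$ determine $x$, so
$$N^{b^2}\le B^{2b}\,(2\log_2B)^{b^2}.$$
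This gives $B\ge N^{b/2-o(1)}$. Taking $N=\lfloor n/\gamma_k\rfloor$ and using $b/2\ge(k-3)/4$ completes the proof. ∎
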